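# Tiled surgery: Fast logical measurements with optimal overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abelian group algebra codes are among the most studied quantum low-density parity-check (QLDPC) codes. Fast surgery measures their logical operators in one round of syndrome extraction instead of $d$. However, general constructions have a growing qubit overhead, and constant-overhead constructions such as lifted surgery have no general guarantee on sparsity or distance. We introduce tiled surgery, which applies to every $[[n,k,d]]$ Abelian group algebra code of bounded description length whose distance is at least a fixed power of $\log n$. It measures any rank-$r$ space of logical operators of one Pauli type in a single round, with bounded check weight, fault distance at least $d$, and $O(n+r(k-r)d^\eta\log n)$ auxiliary qubits for any fixed $\eta>0$. The cost is $O(n)$ for any single logical operator and for any measurement defined by a sparse lifted surgery map. We also prove that $\Omega(n)$ auxiliary qubits are necessary, so these overheads are optimal up to a constant factor.

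## I. Introduction

A quantum computer built from QLDPC codes needs a way to act on individual logical qubits within a code block. Code surgery provides one: an auxiliary system is attached to the block so that a chosen logical operator becomes a product of low-weight checks [1–3]. These checks are normally measured $\Theta(d)$ times. Fast surgery replaces the repetition by redundancy within a single round [4, 5].

The difficulty is the size of the auxiliary system. Baspin, Berent and Cohen used $\tilde O(nkd)$ qubits [4]. Baspin reduced this to $O(n(k-r+d\log n))$ for a rank-$r$ measurement on any CSS QLDPC code, and suggested that the term $d\log n$ may be unavoidable [6]. Chang et al. obtain $\tilde O(n)$ for row and column measurements on hypergraph product codes [7]. Cowtan and Ide obtain almost linear size for subcodes of general codes, but use $d$ rounds [8].

For Abelian group algebra codes, Berent, Cohen and Quintavalle introduced lifted surgery, in which the auxiliary system is one copy of the code [9]. Its overhead is constant, but it has two limitations. It measures only subspaces invariant under the group. Moreover, sparse maps are found by search and merged distances are estimated numerically, one instance at a time. Later work treats non-Abelian two-block codes [10] and particular quadracycle codes with single-shot properties [11].

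Here we prove that constant overhead, sparsity, full distance and addressability can be achieved together on Abelian group algebra codes.

### A. Overview of main results

Our construction rests on the fact that a group algebra code is highly repetitive. We cut it into small tiles of few shapes, so that only a fraction $O(d^{-\beta})$ of the qubits lie on the seams between tiles, for a constant $\beta>0$. Tiles of the same shape are coupled by an expander code and verify one another at constant overhead. The choice of logical measurement can be expressed on the seams alone. There we can afford a more expensive general method, because the seams are small.

The resulting bound is Theorem 10. It gives $O(n)$ auxiliary qubits in each of the following cases:

- any single logical operator;
- any subspace with $r(k-r)\le n^{1-\varepsilon}$ for fixed $\varepsilon>0$, and so every subspace when $k$ is bounded;
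- the subspace measured by any sparse lifted surgery map, whatever its rank and whatever the distance of its original merged code.

The base code need not be single-shot. Surgeries of both Pauli types can follow one another without memory rounds.

| Scheme | Measurements | Auxiliary qubits | Sparsity and distance |
|---|---|---|---|
| General fast surgery [6] | any subspace | $O(n(k-r+d\log n))$ | proved |
| Lifted surgery [9] | certain invariant subspaces | $O(n)$ | searched per instance |
| Tiled surgery | any subspace | $O(n+r(k-r)d^\eta\log n)$ | proved |
| Tiled surgery | any single operator | $O(n)$ | proved |

*Table I. One-round surgery on the codes of Theorem 10.*

Theorem 12 gives a worst-case lower bound of $\Omega(n+r(k-r)/\log n)$. All results are asymptotic, and we report no simulations.

### B. Organisation of the manuscript

Section II fixes the codes and the fault model. Section III reduces fast surgery to two properties of a sparse linear system and states our tools. Section IV gives the construction, Section V extends it to several code blocks, and Section VI proves the lower bounds. Section VII discusses limitations. The appendices prove the tools.

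## II. Fault-tolerant logical measurements

### A. Group algebra codes

Let $G$ be a finite Abelian group and $R=\mathbb F_2[G]$. An Abelian group algebra code is the binary expansion of a complex of free $R$-modules
$$C_2\xrightarrow{H_Z^T}C_1\xrightarrow{H_X}C_0 .$$
It has *description length at most $w$* if each $C_i$ has rank at most $w$ and the two matrices together contain at most $w$ monomials. Check weights and qubit degrees are then at most $w$, and $n\le w|G|$. The group and the monomials may vary freely with $n$. The class contains generalised and bivariate bicycle codes of bounded check weight, as well as radial and lifted product codes with bounded protographs of bounded weight.

We assume $k\ge1$ and treat $Z$-type measurements, the $X$ case being symmetric. For a binary subspace $W\subseteq H_1(C_\bullet)$, let $S_W\subseteq\ker H_X$ be its preimage. Thus $S_W$ contains all $Z$ stabilisers.

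### B. Fast surgery

A surgery is a chain map $f:D_\bullet\to C_\bullet$ of binary complexes, and the merged code is its cone. Write $\partial$ for the map $D_1\to D_0$. The auxiliary qubits are indexed by $D_0$. Each basis vector $v$ of $D_1$ gives a new check $Z(f_1v)Z(\partial v)$, and $D_2$ gives meta-checks. The $X$-checks $(\operatorname{im}\partial)^\perp$ are inferred from the final readout. As in Refs. [6, 9], only physically measured checks are required to be sparse.

We prepare the auxiliary qubits in $|+\rangle$, measure the new checks once with outcomes $o$, and read out the auxiliary qubits in the $X$ basis with outcomes $\xi$. Expanding the projectors shows that, up to normalisation, the data undergo
$$\sum_{v:\,\partial v=\xi}(-1)^{o\cdot v}Z(f_1v).\tag{1}$$
This vanishes unless $\xi=\partial v_\xi$ for some $v_\xi$ and $o$ vanishes on $\ker\partial\cap\ker f_1$. In that case $o$ induces a functional $\chi$ on $S=f_1(\ker\partial)$, and (1) is proportional to $Z(f_1v_\xi)\Pi_\chi$. Here $\Pi_\chi$ projects onto $Z(s)=(-1)^{\chi(s)}$ for all $s\in S$. We finish by applying the correction $Z(f_1v_\xi)$.

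We use phenomenological faults. A fault is a flipped outcome, or a single-qubit Pauli error before or after the check measurements. The detectors test that $\xi\in\operatorname{im}\partial$ and that $o$ satisfies the meta-checks.

## III. Tiled surgery: Theory

### A. Faithful realisations

**Definition 1** (Realisation). A *realisation* of a space $S$ is a linear system $Ap+Bu=0$ whose solutions project onto $S$ under $(p,u)\mapsto p$. The entries of $p$ are *ports* and those of $u$ are *hidden variables*. The *size* is the number of variables and equations. The *degree* is the largest number of variables in an equation, or of equations containing a variable. A realisation of bounded degree is *sparse*.

Variables and equations are binary, except in Appendix B. The weight $|e|$ of a linear functional $e$ is the number of variables it involves.

**Definition 2** (Faithfulness). Let $\kappa\ge1$. A realisation is *$(t,\kappa)$-faithful* if it has both of the following properties.

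- *Soundness.* If $|Ap+Bu|<t$, then $\operatorname{dist}(p,S)\le\kappa|Ap+Bu|$.
- *Privacy.* Every functional $e$ on $u$ that vanishes on $\ker B$ and has $|e|<t$ agrees, on all solutions, with a functional on $p$ of weight at most $\kappa|e|$.

Soundness is a form of the relative expansion used in Refs. [4–6], which Cowtan and Ide connected to proofs of proximity [8]. Privacy is a linear form of the probing security of Ishai, Sahai and Wagner [12].

**Proposition 3** (Surgery from a faithful realisation). *Suppose $S_W$ has a sparse $(d,O(1))$-faithful realisation of size $s$. Then $W$ is measured by a surgery with $O(s)$ auxiliary qubits and checks, and with bounded check weights and qubit degrees, such that:*

*(i) the merged code has distance at least $d$;*

*(ii) the auxiliary complex has cosystolic distance at least $d$ in degree one;*

*(iii) the fault distance is at least $d$, in the following sense. Let a code state undergo any sequence of such surgeries, of either Pauli type, with $\nu<d$ faults in total and no detector triggered. Then the result is that of a fault-free run with the same reported logical outcomes, up to a Pauli error of weight at most $\nu$.*

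*Proof.* We first reduce $\kappa$, taken to be an integer, to one. Repeat each equation $\kappa$ times, which multiplies the number of violations by $\kappa$. Then replace each hidden variable by a sum of $\kappa$ new ones. A functional vanishing on the new $\ker B$ has equal coefficients on these summands, so its weight is multiplied by $\kappa$. Neither step harms the other property. Finally, append the equations $H_Xp=0$, which all solutions already satisfy.

Let $D_1$ be indexed by the variables and $D_0$ by the equations, with $\partial=(A\,|\,B)$. Let $f_1$ project onto the ports and $f_0$ onto the appended equations. Put $D_2=\{v\in\ker\partial:f_1v\in\operatorname{im}H_Z^T\}$, and choose a linear $f_2$ with $H_Z^Tf_2=f_1$ on $D_2$. This chain map measures $W$ and has the stated size and sparsity.

(i) A $Z$-type operator commuting with all $X$-checks has the form $(\partial v,\,z+f_1v)$ with $z\in\ker H_X$. It is a stabiliser if $z\in S_W$. Otherwise, either $|\partial v|\ge d$, or soundness gives
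$$d\le\operatorname{dist}(z,S_W)\le|z+f_1v|+|\partial v|.$$
Now take an $X$-type operator of weight below $d$ that commutes with all $Z$-checks. Its data part is a stabiliser of the base code and can be removed using the deformed $X$-checks. The remainder lies in $(\operatorname{im}\partial)^\perp$, so it is a stabiliser.

(ii) Let $e$ vanish on $D_2$, with $|e|<d$. By privacy, $e$ agrees on $\ker\partial$ with a port functional $x$ of weight below $d$. Since $x$ vanishes on $\operatorname{im}H_Z^T$, it is an $X$ stabiliser. Hence $e$ vanishes on all of $\ker\partial$ and is a coboundary.

(iii) We use induction along the sequence. Suppose the state before the check measurements is the fault-free state up to a Pauli error whose weight is at most the number of earlier faults. Call its $X$ part $a$. An $X$ error on an auxiliary qubit has no effect, and a $Z$ error flips its readout. So let $e$ and $g$ be the errors in $o$ and $\xi$.

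By (1) the true outcomes vanish on $\ker B$, and by the meta-checks so do the reported ones. Privacy therefore replaces $e$ by a port functional $x$ with $|x|\le|e|$. The reported functional is $\chi+x$, whereas the fault-free state is projected according to $\chi+a$. Both vanish on the $Z$ stabilisers, so $a+x\in\ker H_Z$. As $|a+x|<d$, this is an $X$ stabiliser. The two functionals thus agree on $S_W$, and the report is correct.

The other detector forces $g\in\operatorname{im}\partial$. By soundness, $g=\partial v$ for some $v$ with $|f_1v|\le|g|$. The correction is then wrong by $Z(f_1v)Z(s)$ for some $s\in S_W$, and $Z(s)$ acts as a phase after the projection. The error weight grows by at most $|g|$. ∎

### B. Coupling identical systems

A *norm* on a finite $\mathbb F_2$-vector space is a non-negative subadditive function that vanishes exactly at zero. We extend it to tuples by summing over entries.

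**Lemma 4** (Coupling matrix). *There are constants $b$ and $\delta>0$ with the following property. For every large $M$ there is a binary matrix $\Gamma=(\Gamma_0\,|\,\Gamma_1)$, where $\Gamma_0$ is one $M\times M$ block, $\Gamma_1$ is a row of $b$ such blocks, and each block has row and column weights at most $9$. For every normed space $X$:*

*(i) if $x\in X^{(1+b)M}$ has at most $\delta M$ non-zero entries, then $\|x\|\le\|\Gamma x\|$;*

*(ii) if $y\in X^M$ and $\Gamma_1^Ty$ has at most $\delta M$ non-zero entries, then $\|y\|\le\|\Gamma_1^Ty\|$.*

*Proof.* See Appendix A. ∎

**Corollary 5** (Privacy of the coupling). *Let $T$ be a finite $\mathbb F_2$-vector space with a norm on its dual $T^*$. Consider the equation $\Gamma_0x_0=\Gamma_1x_1$ for $x_0\in T^M$ and $x_1\in T^{bM}$.*

*(i) Every $x_0$ extends to a solution.*

*(ii) Let $e\in(T^*)^{bM}$ have at most $\delta M$ non-zero entries and vanish on $\{x_1:\Gamma_1x_1=0\}$. Then $e$ agrees on all solutions with a functional on $x_0$ of norm at most $9\|e\|$.*

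*Proof.* By Lemma 4(ii), $\Gamma_1^T$ is injective, so $\Gamma_1$ is surjective. For (ii), write $e=\Gamma_1^Ty$ with $y\in(T^*)^M$. Then $\|y\|\le\|e\|$, and on solutions $e(x_1)=(\Gamma_0^Ty)(x_0)$. ∎

Classical codes have been used to couple many whole code blocks by Xu et al. [13] and by Golowich, Chang and Zhu [14]. We will couple pieces of a single block, which must also remain consistent across their boundaries. The next result handles those boundaries.

**Proposition 6** (Unstructured systems). *Fix $\eta>0$. If $S$ has a sparse realisation of size $s\ge2$, then for every $t\ge1$ it has a sparse $(t,\kappa)$-faithful realisation of size $O((s+t)\,t^\eta\log s)$. The constant $\kappa$, the new degree and the implied constant depend only on $\eta$ and the original degree.*

*Proof.* See Appendix B. ∎

## IV. Tiled surgery: Constructions

In this section, implied constants depend only on $w$ and $\eta$.

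### A. Tiling the code

Each qubit has a position in $G$, which we write additively. A partition of $G$ divides the qubits into *tiles*. Two tiles have the same *shape* if one is a translate of the other. A qubit is *interior* if every check touching it, of either type, lies within its tile. The remaining qubits form the *seam set* $\Sigma$. Translations are code automorphisms, so the shape of a tile determines its interior qubits and the checks it contains.

**Lemma 7** (Tiling). *Let $\gamma=w(7^w+1)$. For every integer $L\ge1$ there is a tiling in which each tile has at most $w(7L)^w$ qubits and $|\Sigma|=O(n/L)$. The sizes of the distinct shapes sum to $O(L^\gamma)$.*

*Proof.* We use a standard ball-carving argument. List the monomials as $g_1,\dots,g_w$, padding with zeros, and let $U_\rho=\{\sum_ia_ig_i:|a_i|\le\rho\}$. Qubits in a common check have positions differing by an element of $U_1$. Covering an interval by shorter intervals gives $|U_{jL}|\le j^w|U_L|$.

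Choose a maximal list of centres $h_1,h_2,\dots$ for which the sets $h_i+U_L$ are disjoint. There are at most $|G|/|U_L|$ centres, and by maximality the sets $h_i+U_{2L}$ cover $G$. Since
$$\sum_{\rho=2L}^{3L-1}|U_{\rho+1}\setminus U_{\rho-1}|\le2|U_{3L}|,$$
some $\rho$ in this range has $|U_{\rho+1}\setminus U_{\rho-1}|\le2\cdot3^w|U_L|/L$. Assign each position to the first set $h_i+U_\rho$ that contains it. This gives the bound on tile size.

Suppose $h$ lies in none of the shells $h_i+(U_{\rho+1}\setminus U_{\rho-1})$. Then $h+U_1$ is either inside or disjoint from each $h_i+U_\rho$, so the qubits at $h$ are interior. Hence $|\Sigma|\le2\cdot3^wn/L$.

The shape of tile $i$ is determined by the offsets of the earlier centres in $h_i+U_{6L}$. There are at most $|U_{7L}|/|U_L|\le7^w$ of these. So there are at most $(|U_{6L}|+1)^{7^w}=O(L^{w7^w})$ shapes, each of size $O(L^w)$. ∎

### B. Logical operators on the seams

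The next lemma is an instance of the cleaning argument of Bravyi and Terhal [15].

**Lemma 8** (Cleaning). *Suppose every tile has fewer than $d$ qubits.*

*(i) A cycle $p\in\ker H_X$ lies in $S_W$ if and only if $p|_\Sigma\in S_W|_\Sigma$.*

*(ii) Every class in $H_1$ has a representative supported on $\Sigma$. In particular, $k\le|\Sigma|$ and $d\le|\Sigma|$.*

*Proof.* No check touches interior qubits of two tiles. A cycle supported on interior qubits therefore splits into cycles of weight below $d$, and is a stabiliser. The same holds for cocycles.

For (i), if $p|_\Sigma=s|_\Sigma$ with $s\in S_W$, then $p+s$ is such a cycle. The converse is immediate.

For (ii), any cycle $z$ is orthogonal to all cocycles supported on interior qubits, because these are stabilisers. By linear duality, $z$ agrees on the interior qubits with some element of $\operatorname{im}H_Z^T$. Adding that element to $z$ gives the representative. ∎

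For large $d$ we may take $L=\Theta(d^{1/w})$ in these lemmas. Then $d\le|\Sigma|=O(n/L)$, and so
$$d^{1+1/w}=O(n).\tag{2}$$

**Lemma 9** (Describing the measurement). *Under the hypothesis of Lemma 8, $S_W|_\Sigma$ has a sparse realisation of size $O(|\Sigma|+r(k-r))$, where $r=\dim W$. The size is $O(|\Sigma|)$ if $W=\operatorname{im}\phi_*$ for a chain map $\phi:C_\bullet\to C_\bullet$ such that $\phi_1$ has row and column weights at most $w$.*

*Proof.* The space $Z_\Sigma$ of cycles supported on $\Sigma$ is defined by $O(|\Sigma|)$ sparse equations and surjects onto $H_1$. Choose $J_0\subseteq\Sigma$ such that the stabilisers in $Z_\Sigma$ restrict bijectively onto $\mathbb F_2^{J_0}$. Then $Z'=\{z\in Z_\Sigma:z|_{J_0}=0\}$ maps isomorphically onto $H_1$. Choose $k$ coordinates $J$ onto which $Z'$ restricts bijectively.

The space $W$ now corresponds to a rank-$r$ subspace of $\mathbb F_2^J$. This has a systematic parity-check matrix with at most $(r+1)(k-r)$ non-zero entries. Introducing partial sums and copies of variables makes these equations sparse, at size $O(k+r(k-r))$. The space $S_W|_\Sigma$ consists of the vectors $z+(H_Z^Ty)|_\Sigma$, where $z\in Z'$ satisfies these equations and $y$ ranges over the $O(|\Sigma|)$ checks touching $\Sigma$.

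If $W=\operatorname{im}\phi_*$, use instead the vectors $(\phi_1z+H_Z^Ty)|_\Sigma$ with $z\in Z_\Sigma$. ∎

### C. The auxiliary system

**Theorem 10** (Tiled surgery). *For every $w$ there is a constant $c$ such that the following holds for every fixed $\eta>0$. Let $C_\bullet$ be an $[[n,k,d]]$ Abelian group algebra code of description length at most $w$, with $d\ge(\log n)^c$. Every rank-$r$ subspace $W\subseteq H_1(C_\bullet)$ is measured by a one-round surgery with*
$$O\big(n+r(k-r)\,d^\eta\log n\big)$$
*auxiliary qubits and checks. Check weights and qubit degrees are bounded. The merged distance, cosystolic distance and fault distance are at least $d$, as in Proposition 3.*

*The size is $O(n)$ if $r=1$, or if $W=\operatorname{im}\phi_*$ with $\phi$ as in Lemma 9.*

*Proof.* By Proposition 3, it suffices to give a sparse $(d,O(1))$-faithful realisation of $S_W$ of this size.

*Parameters.* Put $\beta=1/(w(\gamma+1))$, $c=2/\beta$ and $L=\lfloor d^\beta\rfloor$. We may assume $\eta\le\beta/2$. We may also assume that $d$ is large, since otherwise $n$ is bounded and Proposition 6 suffices. Take the tiling of Lemma 7. Its tiles have fewer than $d$ qubits, and Lemma 7 and (2) give
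$$|\Sigma|+dL^\gamma=O(nd^{-\beta}).\tag{3}$$

*Variables.* For each shape $\tau$, let $P_\tau$ be its set of qubits. Let $T_\tau\subseteq\mathbb F_2^{P_\tau}$ be the solution space of the $X$-checks contained in it. If $N_\tau$ tiles have this shape, take the matrix $\Gamma$ of Lemma 4 with $M_\tau=N_\tau+\Lambda d$, where the integer constant $\Lambda$ is fixed below.

The ports are $p\in\mathbb F_2^n$. Let $x_0^\tau$ list the restrictions of $p$ to the tiles of shape $\tau$, padded with zeros to length $M_\tau$. Let $x_1^\tau$ be a list of $bM_\tau$ *virtual tiles*, each a vector of hidden variables in $\mathbb F_2^{P_\tau}$.

*Equations.* We impose three families.

- **(E1)** Every real or virtual tile of shape $\tau$ satisfies the checks defining $T_\tau$.
- **(E2)** $\Gamma_0x_0^\tau=\Gamma_1x_1^\tau$ holds at each interior position of $P_\tau$.
- **(E3)** The seam bits of all real and virtual tiles lie in a space $Y$. This space is defined by $p|_\Sigma\in S_W|_\Sigma$ together with $\Gamma_0x_0^\tau=\Gamma_1x_1^\tau$ at each seam position of each shape.

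Families (E1) and (E2) are imposed directly. By Lemma 9 and (3), $Y$ has a sparse realisation of size $O(nd^{-\beta}+r(k-r))$. We impose (E3) through the $(d,\kappa)$-faithful realisation of $Y$ given by Proposition 6. The constant $\kappa$ does not depend on $\Lambda$, so we can fix $\Lambda\ge(1+w\kappa)/\delta$.

*Size.* The system is sparse. The tiles and the families (E1) and (E2) contribute $O(n+dL^\gamma)=O(n)$. Family (E3) contributes
$$O\big((nd^{-\beta}+r(k-r))\,d^\eta\log n\big),$$
whose first term is $O(n)$ because $d^\eta\log n\le d^\beta$. If $r=1$, then $r(k-r)\le|\Sigma|$ is absorbed into that term. If $W=\operatorname{im}\phi_*$, the second term is absent.

*The realised space is $S_W$.* In a solution, $p$ satisfies every $X$-check contained in a tile. Every other $X$-check is supported on $\Sigma$, and holds because $p|_\Sigma\in S_W|_\Sigma$. So $p\in S_W$ by Lemma 8(i). Conversely, if $p\in S_W$, then Corollary 5(i) with $T=T_\tau$ supplies the virtual tiles.

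*Soundness.* Suppose $\nu<d$ equations are violated. By the soundness of (E3), flipping at most $\kappa\nu$ seam bits puts the seam bits in $Y$. After these flips, at most $(1+w\kappa)\nu\le\delta M_\tau$ tiles of each shape lie outside $T_\tau$. The vectors $\Gamma_0x_0^\tau+\Gamma_1x_1^\tau$ now vanish at all seam positions, and their weights sum to at most $\nu$.

Give each interior bit cost $1$ and each seam bit cost $d$. Define the norm of a class in $X=\mathbb F_2^{P_\tau}/T_\tau$ as the least cost of a representative. Apply Lemma 4(i) to the classes of the tiles and sum over $\tau$. This shows that all tiles can be moved into their spaces $T_\tau$ at total cost at most $\nu$. Since $\nu<d$, the correction changes only interior bits.

The corrected $p$ satisfies every check inside a tile and still has $p|_\Sigma\in S_W|_\Sigma$. As above, it lies in $S_W$. We changed at most $(\kappa+1)\nu$ bits.

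*Privacy.* Let $e$ be a functional on the hidden variables, of weight $\nu<d$, that vanishes on all solutions with $p=0$. In particular it vanishes on solutions in which every tile is zero. So the privacy of (E3) applies to the part of $e$ on the hidden variables of (E3). Thus $e$ agrees on solutions with a functional $e_0(p)+\sum_\tau e_\tau(x_1^\tau)$ of weight at most $\kappa\nu$.

Take any $x_1^\tau\in T_\tau^{bM_\tau}$ with $\Gamma_1x_1^\tau=0$, and set all other tiles to zero. This extends to a solution with $p=0$, so $e_\tau(x_1^\tau)=0$. Also, $e_\tau$ touches at most $\kappa\nu\le\delta M_\tau$ tiles. Define the norm of an element of $T_\tau^*$ as the least weight of a functional on $\mathbb F_2^{P_\tau}$ extending it. Corollary 5(ii) then replaces $e_\tau$ by a port functional of weight at most $9|e_\tau|$. The total weight is at most $9\kappa\nu$. ∎

Since $r\le k=O(nd^{-\beta})$, the size obtained with $\eta\le\beta/2$ is always $O(n(1+k-r))$. On these codes, tiled surgery is therefore never asymptotically larger than the bound of Ref. [6], and it removes the term $nd\log n$.

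## V. Cross-code measurements

Joint measurements need no separate bridge, because $W$ enters the construction only through the seams.

**Corollary 11** (Joint measurements). *Theorem 10 holds for a direct sum of any number of codes of description length at most $w$, possibly over different groups. Here $n$ and $k$ are the totals and $d$ is the least distance.*

*Proof.* Tile each block with the same $L=\lfloor d^\beta\rfloor$, and regard shapes in different blocks as distinct. A block of length $n_i$ satisfies $d^{1+1/w}=O(n_i)$ by (2). So (3) holds for that block with $n_i$ in place of $n$, and we sum over blocks. Lemmas 8 and 9 and the rest of the proof make no further use of the group. ∎

## VI. Lower bounds

Exchanging Pauli types if necessary, assume that some non-trivial $X$-type logical operator has weight $d$.

**Theorem 12** (Optimality). *Let $C_\bullet$ have description length at most $w$. Consider surgeries in which $\partial$ and $f_1$ have row and column weights at most a constant $\Delta<d$.*

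*(i) There is a class $z\in H_1$ such that every surgery whose measured space contains $z$, and whose cosystolic distance is at least $d'$, has at least $nd'/(2w\Delta^2d)$ auxiliary qubits.*

*(ii) For every $r$, some rank-$r$ subspace requires $\Omega(r(k-r)/\log n)$ auxiliary qubits.*

*Proof.* Let there be $N$ auxiliary qubits. Call a new check $v$ *active* if $\partial v\neq0$. There are at most $\Delta N$ active checks. For any other new check, $f_1v$ is a cycle of weight below $d$, hence a stabiliser.

(i) Let $x$ be a non-trivial $X$-type logical operator of weight $d$. Each translate $gx$ pairs non-trivially with half of $H_1$. So some class $z$ pairs non-trivially with $gx$ for at least half of all $g\in G$. For each such $g$, the pullback $f_1^T(gx)$ is a non-trivial cocycle of $D_\bullet$ and has weight at least $d'$.

This pullback is supported on active checks, each of which touches at most $\Delta$ data qubits. A given qubit lies in $gx$ for at most $d$ values of $g$. Averaging over $G$ gives $d'/2\le\Delta^2Nd/|G|$, and $|G|\ge n/w$.

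(ii) This is a rank-dependent version of Baspin's $\tilde\Omega(k^2)$ bound [16]. The measured space is determined by the supports of the active checks, for which there are at most $(N+n+1)^{2\Delta^2N}$ choices. There are at least $2^{r(k-r)}$ subspaces of rank $r$, and $r(k-r)\le n^2$. ∎

For the codes of Theorem 10, the worst-case cost of measuring one logical operator by sparse one-round surgery at distance $\Omega(d)$ is thus $\Theta(n)$. The same holds at every rank $r\ge1$ with $r(k-r)\le n^{1-\varepsilon}$. At all other ranks the two bounds differ by at most a factor $O(d^\eta\log^2n)$.

## VII. Discussion

Tiled surgery attains the linear size of lifted surgery with proved sparsity and distance, and without requiring the measured space to be invariant. It is also independent of the block structure of the group algebra. Taking $W=0$ gives one-round fault-tolerant syndrome extraction with $O(n)$ auxiliary qubits, even for codes that are not single-shot.

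These guarantees have costs. The merged code does not keep the symmetry of $G$, and our constants are large. We therefore do not claim to improve the small instances of Ref. [9]. As in Refs. [6, 9], the meta-checks and inferred checks may be dense. We have proved a fault distance, and have not given an efficient decoder or a threshold.

It remains open whether linear size can be guaranteed while keeping the symmetry. It would also be useful to extend the result to protographs that grow with $n$, and to measurements of mixed Pauli type.

## Appendix A: The coupling matrix

*Proof of Lemma 4.* Let each block be a sum of nine uniformly random permutation matrices, all independent. We view the permutations as a bipartite multigraph between columns and rows.

*Expansion.* Consider a row of $j$ blocks and a set of $a\le M/18$ columns, and expose its $9a$ edges one at a time. Each edge meets an already visited row with conditional probability at most $18a/M$. So the probability that some set of $a$ columns has more than $9a/4$ such collisions is at most
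$$(ejM/a)^a\,2^{9a}(18a/M)^{9a/4}=\big(O(j)\,(a/M)^{5/4}\big)^a .$$
For a small constant $\delta_j>0$, the sum over $1\le a\le\delta_jM$ is below $1/10$.

*The norm inequality.* We use the argument of Berinde et al. [17], which needs only subadditivity. Let $Q$ be a row of $j$ blocks with this expansion, and let $x$ have at most $\delta_jM$ non-zero entries. Order those columns by decreasing norm, and order their edges accordingly. Call an edge *late* if an earlier edge meets the same row.

The first $a$ columns have at most $9a/4$ late edges. By summation by parts, the column norms summed over all late edges are at most $\frac94\|x\|$. Each entry of $Qx$ has norm at least that of its first term minus those of its late terms. Hence
$$\|Qx\|\ge\left(9-2\cdot\tfrac94\right)\|x\|\ge\|x\|.\tag{A1}$$
With $j=1+b$, this proves (i) for $\delta\le\delta_{1+b}$.

*Heavy vectors have heavy images.* Let $P$ be the first block of $\Gamma_1$. Its transpose is also a random block, so we may assume (A1) for $P^T$. Put $\theta=\min(\delta_1/2,1/18)$, which does not depend on $b$.

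Fix a binary $y$ with $\theta M\le|y|\le(1-\theta)M$. In any block, condition on eight of the permutations. The ninth sends $y$ to a uniformly random vector of the same weight. So the image of $y$ under the transposed block has weight at most $\theta M/2$ with probability at most $(M+1)2^{-\lambda M}$, where $\lambda=h_2(\theta)-h_2(\theta/2)>0$ and $h_2$ is the binary entropy.

Choose $b>1/\lambda$. By independence of the blocks and a union bound, with probability $1-o(1)$ every such $y$ has $|\Gamma_1^Ty|>\theta M/2$. If instead $|y|>(1-\theta)M$, then $|P^Ty|\ge M-9\theta M\ge M/2$, because $P^T$ fixes the all-ones vector. Thus $|\Gamma_1^Ty|\le\theta M/2$ implies $|y|<\theta M$.

*Part (ii).* Fix a matrix with all these properties, and let $\delta=\min(\delta_{1+b},\theta/2)$. Suppose $y\in X^M$ and $\Gamma_1^Ty$ has at most $\delta M$ non-zero entries. Applying any linear functional $X\to\mathbb F_2$ to the entries of $y$ gives a vector of weight below $\theta M$. Averaging over functionals shows that $y$ has fewer than $2\theta M\le\delta_1M$ non-zero entries. By (A1), $\|y\|\le\|P^Ty\|\le\|\Gamma_1^Ty\|$. ∎

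## Appendix B: Unstructured systems

We prove Proposition 6 using the packed polynomial encoding of Franklin and Yung [18] together with routing networks, a combination used for secure computation in Ref. [19].

In this appendix each variable and equation may take values in any finite $\mathbb F_2$-vector space. Coefficients are linear maps, and weights count non-zero entries. Two facts follow directly from Definition 2. Direct sums preserve $(t,\kappa)$-faithfulness. So does *dropping a summand*: if each port space splits in two and $S=S_1\oplus S_2$ accordingly, we may set the second components to zero to realise $S_1$.

### 1. Duality

The *dual* of a realisation has ports $x$, hidden variables $y$, and equations $x+A^Ty=0$ and $B^Ty=0$. It realises $S^\perp=A^T(\ker B^T)$.

A functional vanishes on $\ker B$ exactly when it equals $B^Ty$ for some $y$, and it then agrees with $A^Ty$ on solutions. Privacy is therefore the statement
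$$|B^Ty|<t\ \Longrightarrow\ \operatorname{dist}(A^Ty,S^\perp)\le\kappa|B^Ty|.\tag{B1}$$
By the triangle inequality, (B1) makes the dual sound. Condition (B1) written for the dual is the soundness of the original. So the dual of a private realisation is sound, and the dual of a sound realisation is private.

### 2. Many identical copies

**Lemma 13** (Batching). *Let $T$ have a sparse realisation of size $s$. Then $T^{\oplus N}$ has a sparse $(t,O(1))$-faithful realisation of size $O(s(N+t))$. Its coefficients are identity maps or coefficients of the original.*

*Proof.* For a realisation of a direct power of $T$, define *coarse* soundness by counting the components outside $T$ in place of the distance. Define coarse privacy by counting the components touched by the port functional in place of its weight. The duality argument exchanges these properties too. A disjoint union of copies of any realisation has both, with $\kappa=1$ and any $t$.

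Given a realisation of $T^{\oplus(1+b)M}$ with ports $(x_0,x_1)$, we *couple* it by adding the equations $\Gamma_0x_0=\Gamma_1x_1$ and hiding $x_1$. By Corollary 5(i), this realises $T^{\oplus M}$. We claim two implications, in which all thresholds $t$ are $\Omega(M)$ and all constants $\kappa$ are $O(1)$.

*Coupling turns coarse soundness into soundness.* With $\nu$ violations, only $O(\nu)\le\delta M$ components lie outside $T$. Apply Lemma 4(i) to the quotient by $T$, with norm $\operatorname{dist}(\cdot,T)$. The distances of the components from $T$ then sum to at most $|\Gamma x|\le\nu$.

*Coupling preserves privacy and coarse privacy.* Take a functional of weight $\nu$ that vanishes on solutions with $x_0=0$. Its part on the old hidden variables vanishes on the old $\ker B$. So the whole functional can be replaced by one on $(x_0,x_1)$ of norm $O(\nu)$. Here the norm on $T^*$ is the least weight of an extension, or the indicator of being non-zero in the coarse case. The part on $x_1$ vanishes on $\{x_1\in T^{bM}:\Gamma_1x_1=0\}$, and Corollary 5(ii) moves it to $x_0$.

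Now start with $(1+b)^2M$ disjoint copies of the dual realisation of $T$. Coupling gives a system that is sound and coarsely private. Its dual realises $T^{\oplus(1+b)M}$ and is private and coarsely sound. Coupling again gives a faithful realisation of $T^{\oplus M}$ of size $O(sM)$. Take $M$ to be a large constant multiple of $N+t$, and drop the surplus summands. ∎

### 3. Raising the threshold

Let $m\ge2$ be a power of two and $q=8m$. Let $X_j$ be the ring of functions $\mathbb Z_m^j\to\mathbb F_q$, whose elements we call *words*. A *level-$j$ system* has variables and equations in $X_j$. Each coefficient is either multiplication by a fixed word or the cyclic shift $\pi_i$ in a direction $i\le j$. A word $x\in X_j$ consists of $m$ slices $x_z\in X_{j-1}$ along direction $j$.

**Lemma 14** (Level reduction). *Suppose $S$ has a sparse $(t,\kappa)$-faithful level-$j$ realisation of size $s$. With its ports cut into slices, $S$ has a sparse $(c_0tm,O(\kappa))$-faithful level-$(j-1)$ realisation of size $O((s+tm)\,m\log^2m)$. The constant $c_0>0$, the new degree and the implied constants depend only on the original degree.*

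*Proof.* Fix distinct points $a_z$ ($z\in\mathbb Z_m$) and $\zeta_1,\dots,\zeta_{4m}$ in $\mathbb F_q$. An *encoding* of $x\in X_j$ is a list $(g(\zeta_i))_i$, where $g$ is a polynomial over $X_{j-1}$ of degree below $2m$ with $g(a_z)=x_z$ for all $z$. We use two facts about polynomials:

(a) a non-zero polynomial of degree below $3m$ is non-zero at more than $m$ of the $\zeta_i$;

(b) any $m$ entries of an encoding of zero can be prescribed freely.

*Construction.* Consider three spaces:

- $T_1$, the triples consisting of the slices of a word $x$, an encoding of $x$, and an encoding of $\pi_jx$;
- $T_2$, the same space with the slices of $x$ omitted;
- $T_3$, the lists $(g(\zeta_i))_i$ with $\deg g<3m$ and $g(a_z)=0$ for all $z$.

A polynomial of degree below $q$ can be evaluated on all of $\mathbb F_q$ with $O(q\log^2q)$ additions and multiplications by constants [20]. Take the polynomial coefficients and intermediate values as hidden variables, copying values to bound the degree. This gives each $T_i$ a sparse level-$(j-1)$ realisation of size $O(m\log^2m)$.

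Take one copy of $T_1$ for each old port, one of $T_2$ for each old hidden variable, and one of $T_3$ for each old equation. By Lemma 13, their direct sum has a $(tm,O(1))$-faithful realisation $\mathcal N$ of the stated size. Its ports are the sliced old ports $p$, the encodings $y$, and the lists $\sigma$ from the copies of $T_3$.

Define a sparse map $\Phi$ that evaluates each old equation entrywise on the encodings, as follows. A term $\pi_jx$ is read from the second encoding of $x$. A shift $\pi_i$ with $i<j$ is applied to each entry of the first encoding. For a term $\mu x$, entry $i$ of the first encoding is multiplied by $\tilde\mu(\zeta_i)$, where $\tilde\mu$ has degree below $m$ and $\tilde\mu(a_z)=\mu_z$.

On valid encodings, each equation yields the evaluations of a polynomial of degree below $3m$. Its values at the $a_z$ are the slices of the value of that equation. Add the equations $\sigma=\Phi y$ to $\mathcal N$, and hide $y$ and $\sigma$. Every new solution encodes an old solution, and every encoding of an old solution extends to a new one. So the system realises $S$.

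*Soundness.* Suppose there are $\nu<c_0tm$ violations. By the soundness of $\mathcal N$, changing $O(\nu)$ entries makes $(p,y,\sigma)$ valid for $\mathcal N$. Then $|\sigma+\Phi y|=O(\nu)$. By (a), the encoded assignment violates $O(\nu/m)$ old equations, which is below $t$ for small $c_0$. So $p$ is within $O(\kappa\nu/m)$ words of $S$, and hence within $O(\kappa\nu)$ slices.

*Privacy.* Take a functional of weight $\nu<c_0tm$ that vanishes on solutions with $p=0$. Apply the privacy of $\mathcal N$ and substitute $\sigma=\Phi y$. This gives a functional on $(p,y)$ of weight $O(\nu)$ that agrees with the original on solutions.

Placing an encoding of zero in one encoding block, and zeros in all other blocks, extends to a solution with $p=0$. So the part of the functional on each block vanishes on encodings of zero, and depends only on the encoded word. By (b), that part is zero unless its weight exceeds $m$.

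The part on $y$ therefore induces a functional of weight $O(\nu/m)<t$ on the old variables. It vanishes on old solutions with $p=0$, since these lift. By the privacy of the old system, it agrees on solutions with a functional on $O(\kappa\nu/m)$ old ports, and hence on $O(\kappa\nu)$ slices. ∎

### 4. Proof of Proposition 6

Fix an integer $h>1/\eta$. The power of two $m$ is chosen below. Let $\ell\ge0$ be least with $2^\ell m^h\ge s$. Index the ports, the hidden variables and the equations by subsets of $\Omega=\mathbb Z_m^h\times\mathbb Z_2^\ell$, and extend scalars to $\mathbb F_q$. Each of the three registers then consists of $2^\ell$ words in $X_h$.

By König's edge-colouring theorem, $A$ and $B$ are sums of $O(1)$ partial permutation matrices. Each of these is a permutation of $\Omega$ followed by multiplication by a fixed $0/1$ vector.

We use Beneš routing: a permutation of a product of $j$ sets is a composition of $2j-1$ permutations that each change one coordinate, with each coordinate used at most twice. To see this for $\Omega_1\times\Omega'$, join the $\Omega'$ coordinate of each point to that of its destination. The resulting bipartite multigraph is $|\Omega_1|$-regular, so its edges can be properly coloured by $\Omega_1$. Move each point along $\Omega_1$ to its colour, route within $\Omega'$ recursively, and move along $\Omega_1$ again.

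A permutation changing only direction $i$ of $\mathbb Z_m^h$ acts on each word as $\sum_{a\in\mathbb Z_m}\mu_a\pi_i^a$ for suitable $0/1$ words $\mu_a$. It costs $O(m)$ sparse equations per word. A permutation changing a binary coordinate costs $O(1)$ per word. We obtain a sparse level-$h$ system of size $O(2^\ell(m+\ell))$. It realises $S\otimes\mathbb F_q$, together with free coordinates at the unused port positions. Like every realisation, it is $(1,1)$-faithful.

Apply Lemma 14 $h$ times, taking $c_0\le1$ to be the least of the $h$ constants. After $i$ steps the threshold is $(c_0m)^i$, and by induction the size is
$$O\big(2^\ell(m+\ell)(m\log^2m)^i\big).$$
After $h$ steps we have a sparse system over $\mathbb F_q$ with $\kappa=O(1)$. Dropping summands removes the unused ports and restricts the others to $\mathbb F_2\subset\mathbb F_q$, so that the system realises $S$.

Finally, write each variable in bits and replace each equation by a sparse binary linear circuit of size $O(\log^2q)$. An equation over $\mathbb F_q$ can fail only if a binary equation in its circuit fails. On solutions, every new bit is a linear function of $O(1)$ old variables. Soundness and privacy therefore lose only constant factors.

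The threshold is now $\Omega(m^h)$, so some $m=\Theta(t^{1/h})$ makes it at least $t$. Since $2^\ell m^h=O(s+t)$, the size is
$$O\big((s+t)(m+\log s)\log^{2h+2}m\big)=O\big((s+t)\,t^\eta\log s\big).\qquad∎$$
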